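\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Fisher Distances between Causal Invertible\\ ARMA and VARMA Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large scale geometry of scalar causal invertible linear models under the Fisher information metric, and the bounded sets of their vector counterparts. Hanzon and Peeters asked whether the Fisher distance between stable minimum phase systems of a given degree is uniformly bounded, and whether these systems can be covered by finitely many bounded charts of finite distortion. We answer both questions in every dimension $m$ and every McMillan degree $n$.

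Our main result is that the Fisher distance $d$ between two scalar ARMA$(p,q)$ models and their explicit cepstral distance $\delta$ satisfy $\delta\le d\le\delta+K(1+\delta^{1/3})$. The constant $K$ depends neither on the orders nor on the location of the roots. The same bound holds in each connected component of the manifold of scalar systems of degree $n$. Consequently the ARMA$(p,q)$ region has diameter asymptotic to $\pi(p+q)/\sqrt2$, and the component with Cauchy index $k$ has diameter $\sqrt2\,\pi(n-|k|)+O(1+(n-|k|)^{1/3})$.

For $m\ge2$ the diameter is infinite, and a set of models is bounded exactly when its first $n$ impulse response coefficients are bounded. With distortion measured by the extreme eigenvalues of the information matrix, the required atlas exists only for $m=n=1$.\\
\\
\noindent{\bf keywords}: Fisher--Rao distance; cepstrum; partial autocorrelation; Schur stability; McMillan degree
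\end{abstract}

\section{Introduction}

This article studies how far apart two causal invertible autoregressive moving average (ARMA) models can be when distance is measured by Fisher information. The distance is the least length of a path that joins the two models without leaving the model class. Its definition, for scalar and vector (VARMA) models, is recalled in Section~2. It is free of the choice of parameters, which makes it a natural yardstick for a class that has many competing parameterizations. It is also hard to compute, because the information matrix blows up at unit roots and degenerates where a pole cancels a zero.

The use of Fisher information as a Riemannian metric goes back to Rao \cite{rao}. It was developed for linear systems by Amari \cite{amari} and Hanzon \cite{hanzon}, and for ARMA models by Ravishanker, Melnick and Tsai \cite{rmt}. Choi and Mullhaupt \cite{choi} describe the metric in terms of poles and zeros. Two global questions were posed by Hanzon and Peeters \cite{hp} as Problem~2.3 of the collection edited by Blondel and Megretski. The first is whether the distance between systems of a fixed degree is uniformly bounded. The second, in the spirit of Hazewinkel's comparison of system parameterization with map making \cite{hazewinkel}, is whether finitely many bounded charts of finite distortion can cover these systems. We know of no earlier solution.

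Much more is known when the order is unrestricted. The space of all scalar spectral densities is flat, and its geodesics are straight lines in the logarithm of the density \cite{amari,georgiou,yang}. A multivariate counterpart is given in \cite{jiang}. The resulting distance is the log-spectral, or cepstral, distance long used in speech processing \cite{gray}. (The weighted cepstral distance of \cite{martin} is a different quantity.) A straight line between two log-spectra generally leaves every ARMA class of finite order, so the cepstral distance is only a lower bound for the Fisher distance within the class. General devices for bounding Fisher distances are discussed in \cite{nielsen}. We are not aware of an upper bound for ARMA models that matches the cepstral lower bound uniformly in the order.

We prove such a bound. Restricting the order lengthens the shortest path by at most an absolute constant times $1+\delta^{1/3}$, where $\delta$ is the cepstral distance. This gives the diameter with its sharp leading constant. For vector models we show that the poles and zeros can always be brought close to the origin at bounded cost, and we deduce a description of all bounded sets. The bare yes-or-no answer to the first question of Hanzon and Peeters has a short proof, given in Section~3. The substance of the article lies in these sharper statements.

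The constructions build on classical ideas. We use the parameterization of stable polynomials by partial autocorrelations \cite{bns}, and the fact, which underlies line spectral pairs \cite{itakura}, that a last partial autocorrelation of modulus one puts all roots on the unit circle. We then move these roots at independent random times. The averaging is in the spirit of Maurey's empirical method \cite{pisier}, applied here to the velocity of a path. In the vector case we shift poles by feedback along left eigenvectors, as in modal control \cite{mitter}.

\section{Fisher Metric for Causal Invertible Processes}

This section fixes the model classes and states the two questions precisely. All proofs are in the Appendix.

\subsection{Background}

Let $X_t=\sum_{j\ge0}H_jZ_{t-j}$ be an $m$-dimensional process whose Gaussian innovations have a fixed covariance matrix $\Omega$. Suppose that its transfer function is
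\begin{equation}\label{ss}
H(z)=\sum_{j\ge0}H_jz^j=I_m+zC(I_n-zA)^{-1}B ,
\end{equation}
with real matrices $A,B,C$ and $n\ge1$. Writing $A^\times=A-BC$, we have
\begin{equation}\label{inv}
H(z)^{-1}=I_m-zC(I_n-zA^\times)^{-1}B .
\end{equation}
The eigenvalues of $A$ are called \emph{poles}, those of $A^\times$ are called \emph{zeros}, and both are called \emph{roots}. Let $\cR_{m,n}$ be the open set of triples $(A,B,C)$ whose roots lie in the open unit disc. The transfer functions of the minimal triples in $\cR_{m,n}$ form a manifold $\cS_{m,n}$ of dimension $2mn$ \cite{hd}. These are the causal invertible, or stable minimum phase, systems of McMillan degree $n$.

Paths are continuous and piecewise $C^1$ in the coefficients, and a dot denotes the derivative along a path. With $f=H\Omega H^*$ on the unit circle, the Fisher information per observation \cite{whittle} assigns to a path the squared speed
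\[
\frac1{4\pi}\int_{-\pi}^{\pi}\tr\{(f^{-1}\dot f)^2\}\,d\theta .
\]
Replacing $H$ by $\Omega^{-1/2}H\Omega^{1/2}$, we may take $\Omega=I_m$. Let $\cH$ be the Hardy space of power series $Y=\sum Y_jz^j$ with norm $\|Y\|^2=\sum\|Y_j\|_F^2$. Since $Y=H^{-1}\dot H$ vanishes at $z=0$ and $H^{-1}\dot fH^{-*}=Y+Y^*$, the speed is
\begin{equation}\label{speed}
\|H^{-1}\dot H\| .
\end{equation}
The \emph{Fisher distance} $d$ in a class of models is the infimum of the lengths of paths in that class. Formula \eqref{speed} also defines lengths in $\cR_{m,n}$.

For $m=1$ we write
\[
h(z)=\frac{b(z)}{a(z)},\qquad a(z)=\prod_{j=1}^p(1-\lambda_jz),\qquad b(z)=\prod_{j=1}^q(1-\mu_jz).
\]
Let $\cA_{p,q}$ be the set of such pairs of real polynomials with all poles $\lambda_j$ and zeros $\mu_j$ in the open unit disc. This is the usual ARMA$(p,q)$ parameter region. Roots at the origin and common factors are allowed, so $d$ is a pseudo-distance on it. The manifold $\cS_{1,n}$ is the part of $\cA_{n,n}$ where no pole equals a zero. In the scalar case \eqref{speed} is the speed of $\log h$ in $\cH$. Hence $d$ is at least the \emph{cepstral distance}
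\[
\delta(h_0,h_1)=\|\log h_1-\log h_0\|=\Big\{\frac1{4\pi}\int_{-\pi}^{\pi}\log^2\frac{f_1}{f_0}\,d\theta\Big\}^{1/2}.
\]

The \emph{Cauchy index} of $h\in\cS_{1,n}$ is the number of jumps of the real function $x\mapsto h(1/x)$ from $-\infty$ to $+\infty$, minus the number from $+\infty$ to $-\infty$. Brockett \cite{brockett} proved that the real rational functions of degree $n$ with a given finite value at infinity form $n+1$ connected components, one for each index $k\in\{-n,-n+2,\ldots,n\}$. The \emph{dilation} $h(z)\mapsto h(\rho z)$, $0<\rho\le1$, multiplies all roots by $\rho$. It can therefore bring the roots along any compact path into the unit disc. So $\cS_{1,n}$ has the same $n+1$ components, which we denote by $\cS_n^k$. Note also that
\begin{equation}\label{dil}
\text{dilation by $\rho$ multiplies the length of a path by at most $\rho$.}
\end{equation}

\subsection{The Two Questions}

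The problem in \cite{hp} has two parts.\\

\noindent(I) Is $d$ bounded on $\cS_{m,n}$? For $m=1$ the question concerns each component, since different components are not joined by any path.\\

\noindent(II) Is there a finite atlas whose charts are bounded and have finite distortion? We make this precise as follows. An atlas is \emph{admissible} if it is finite, the image of each chart is bounded, and in each chart the eigenvalues of the information matrix are bounded above and away from zero. Chart domains need not be connected.

\section{First order autoregression}

Models of order one already separate the scalar case from the vector case. For $|\lambda|\le1$ put
\[
L(\lambda)=\log(1-\lambda z)=-\sum_{j\ge1}\lambda^jz^j/j .
\]
This is a continuous map from the closed disc into $\cH$. Along a path in the open disc,
\begin{equation}\label{one}
\Big\|\frac{d}{dt}L(\lambda)\Big\|=\frac{|\dot\lambda|}{\sqrt{1-|\lambda|^2}} .
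\end{equation}
A radius therefore has length $\pi/2$, and the AR(1) region has Fisher diameter $\pi$. Its cepstral diameter is $\|L(1)-L(-1)\|=\pi/\sqrt2$.

For the vector autoregression $X_t=\Phi X_{t-1}+Z_t$, the squared speed is $\tr(\dot\Phi\,\Gamma\,\dot\Phi')$, where $\Gamma$ solves the Stein equation $\Gamma=\Phi\Gamma\Phi'+I_m$. Since $\Gamma-I_m$ is positive semidefinite, the Fisher distance is at least the Euclidean distance between the coefficient matrices. For $m\ge2$ the stable matrices form an unbounded set, because they include all nilpotent ones. Both observations extend to every degree.

\begin{proposition}\label{p:first}
Each $\cS_n^k$ has diameter at most $2\pi n$. For $m\ge2$, the manifold $\cS_{m,n}$ contains systems arbitrarily far apart.
\end{proposition}

The radial paths behind this bound are wasteful. Consider joining white noise to an AR$(p)$ model with all poles very close to $1$. Moving the poles radially, either all together or one after another, costs about $p\pi/2$. The cepstral distance is only about $p\pi/\sqrt6$. The remedy is to keep many roots in transit at different stages of their journey. The sum of their velocities then points almost exactly along the chord.

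\section{Distance between ARMA$(p,q)$ Models}

Call a model \emph{paired}, of type $(\kappa_a,\kappa_b)$, if it has $2\kappa_a$ poles and $2\kappa_b$ zeros and each of these two lists splits into pairs $\{\lambda,\bar\lambda\}$. Thus real poles and real zeros have even multiplicity. We first connect paired models and then reduce the general case to them. In intermediate steps we allow roots on the unit circle, and length then means the length of $\log h$ in $\cH$. The letters $K,K_1,K_2,\ldots$ in this section denote absolute constants.

\subsection{Moving the roots to the unit circle}

Moving $\kappa$ roots radially to the circle may cost an amount proportional to $\kappa$. Changing the last partial autocorrelation takes them all there at a cost independent of $\kappa$.

\begin{proposition}\label{p:circle}
Let $c_0(z)=\prod_{j=1}^{\kappa}(1-\lambda_jz)$ with complex $|\lambda_j|<1$. There is a line segment $c_t$, $0\le t\le1$, of complex polynomials of this form whose $\kappa$ roots $\lambda_j$ lie in the open disc for $t<1$ and on the unit circle for $t=1$, such that $\log c_t$ has length at most $\pi/2$ in $\cH$.
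\end{proposition}

\subsection{Staggered transport of the roots}

Let $g_0,g_1$ be paired models of the same type with all roots on the unit circle. Represent each pair $e^{\pm i\theta}$ by its angle $\theta\in[0,\pi]$. Put
\[
v=\log g_1-\log g_0,\qquad D=\|v\|,\qquad \Delta=\max(D,2).
\]
Whenever a root is moved below, its conjugate moves with it.\\

\noindent{\bf Algorithm for joining $g_0$ to $g_1$}
\begin{enumerate}
\item List the angles of the zeros of $g_0$ and the poles of $g_1$ together as $x_1\le x_2\le\cdots$. List those of the zeros of $g_1$ and the poles of $g_0$ as $y_1\le y_2\le\cdots$. Both lists have $\kappa_a+\kappa_b$ entries.

\item Put $\eta_l=|y_l-x_l|$, and join $e^{ix_l}$ to $e^{iy_l}$ by the route
\[
\zeta_l(s)=\{1-\eta_l\,s(1-s)\}\,e^{i(x_l+s(y_l-x_l))},\qquad 0\le s\le1 .
\]
A \emph{move} traverses this route in unit time, with $s=\sin^2(\pi\tau/2)$, $0\le\tau\le1$, or in the reverse direction.

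\item Assign a move to each $l$ as follows.
\begin{itemize}
\item If $x_l$ and $y_l$ are both zeros, the zero moves from $x_l$ to $y_l$.
\item If both are poles, the pole moves from $y_l$ to $x_l$.
\item If $x_l$ is a zero and $y_l$ a pole of $g_0$, the zero moves to $y_l$ and cancels the pole. This is an \emph{annihilation}.
\item If $x_l$ is a pole and $y_l$ a zero of $g_1$, a cancelling pole and zero start at $x_l$ and the zero moves to $y_l$. This is a \emph{creation}.
\end{itemize}

\item The models have equally many zeros, so there are as many creations as annihilations. Match them arbitrarily and form \emph{jobs}, each with its own clock $\tau\in[-1,1]$. A matched job performs its annihilation during $[-1,0]$ and its creation during $[0,1]$. At $\tau=0$ its cancelled pole and zero slide together to the place where the creation starts, which does not change the transfer function. Every other move is a job by itself, performed during $[-1,0]$.

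\item Draw independent uniform times $T_J\in(0,1)$, one for each job $J$. At time $t\in(0,1)$ let the clock of job $J$ read
\[
\tau_J(t)=\frac{t-T_J}{\epsilon(t)},\qquad \epsilon(t)=\min\{\bar t,\ \Delta^{-1/3}\,\bar t^{\,2/3}\},\qquad \bar t=\min(t,1-t).
\]
A job is idle when $|\tau_J|>1$. Pause the whole process at $t=T_J$ for the slide in Step~4.
\end{enumerate}

The result is a path of paired models of the given type, with roots in the closed disc, from $g_0$ to $g_1$.

\begin{proposition}\label{p:transport}
The expected length of this path is at most $D+K_1(1+D^{1/3})$.
\end{proposition}

Together with Proposition~\ref{p:circle}, this connects arbitrary paired models.

\begin{proposition}\label{p:paired}
Let $g_0,g_1$ be paired models of the same type with roots in the open disc, and let $\delta=\delta(g_0,g_1)$. They are joined by a path of such models of length at most $\delta+K_2(1+\delta^{1/3})$.
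\end{proposition}

\subsection{Comparison with the cepstral distance}

The pairing restriction can be removed at bounded cost. This remains possible when cancellations are forbidden along the path.

\begin{thm}\label{t:main}
There is an absolute constant $K$ with the following property. Let $\mathcal C$ be any of the regions $\cA_{p,q}$ or any of the components $\cS_n^k$, and let $d$ be the Fisher distance in $\mathcal C$. For all $h_0,h_1\in\mathcal C$, with $\delta=\delta(h_0,h_1)$,
\[
\delta\ \le\ d(h_0,h_1)\ \le\ \delta+K(1+\delta^{1/3}).
\]
\end{thm}

\begin{thm}\label{t:diam}
There is an absolute constant $K$ such that, for all $p,q,n$ and $k$,
\begin{align*}
0&\le \diam\cA_{p,q}-\frac{\pi}{\sqrt2}\,(p+q)\le K\{1+(p+q)^{1/3}\},\\
0&\le \diam\cS_n^k-\sqrt2\,\pi\,(n-|k|)\le K\{1+(n-|k|)^{1/3}\}.
\end{align*}
\end{thm}

\begin{remark}
The two components with $|k|=n$, in which poles and zeros are real and interlace, have diameter bounded independently of $n$.
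\end{remark}

\begin{remark}
If the innovation variance $\sigma^2$ is allowed to vary, the metric gains the orthogonal term $\frac12(d\log\sigma^2)^2$. Both $d^2$ and $\delta^2$ then increase by $\frac12\log^2(\sigma_1^2/\sigma_0^2)$, so Theorem~\ref{t:main} continues to hold.
\end{remark}

\section{Distance between VARMA Models}

For $m\ge2$ we want to know which sequences of models escape to infinity. The following result shows that approaching the boundary of the stable region is not enough. The bound is that of the scalar case, however far the state matrix is from being normal.

\begin{proposition}\label{p:feedback}
Let $(A,B,C)\in\cR_{m,n}$. Suppose that $(A,B)$ is controllable and that $A$ has distinct eigenvalues $\lambda_1,\ldots,\lambda_n$. There is a smooth family of real matrices $F_t$, $t\ge0$, with $F_0=0$, such that the path
\[
(A+BF_t,\ B,\ C+F_t)
\]
has poles $e^{-t}\lambda_j$, has constant zeros, and has total length at most $\sum_j\arcsin|\lambda_j|$.
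\end{proposition}

The zeros can be treated in the same way by duality. What remains is the size of the first few coefficients.

\begin{thm}\label{t:vector}
Let $m\ge2$. Then $\cS_{m,n}$ is connected, and the following hold.
\begin{enumerate}
\item[(a)] For every $H\in\cS_{m,n}$ and $\rho>0$ there is $G\in\cS_{m,n}$, with all roots of modulus less than $\rho$, such that $d(H,G)\le\pi n$.
\item[(b)] A subset of $\cS_{m,n}$ is bounded in the Fisher distance if and only if the coefficients $H_1,\ldots,H_n$ are bounded on it.
\end{enumerate}
\end{thm}

\begin{remark}
Let $E_{12}$ be the matrix whose only nonzero entry is a one in position $(1,2)$. The systems $I_m+sE_{12}z^n$, $s\ne0$, belong to $\cS_{m,n}$. They show that part (b) fails with $n-1$ coefficients in place of $n$.
\end{remark}

\section{Volume and Charts}

A bounded diameter does not imply a positive answer to question (II). The deciding quantity is the Fisher volume, that is, the total mass of the Jeffreys prior. This integral also occurs in the stochastic complexity of ARMA models \cite{gr}. Its divergence at complex unit roots of a scalar autoregression is a known phenomenon, and the next theorem locates the divergence on $\cS_{m,n}$.

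\begin{thm}\label{t:atlas}
For a connected component of $\cS_{m,n}$ the following are equivalent:
\begin{enumerate}
\item[(a)] it has an admissible atlas;
\item[(b)] it has finite Fisher volume;
\item[(c)] $m=1$ and its Cauchy index is $n$ or $-n$.
\end{enumerate}
In particular, $\cS_{m,n}$ has an admissible atlas if and only if $m=n=1$.
\end{thm}

The negative part of the theorem holds all the more if charts are required to be connected, or to be bi-Lipschitz for $d$. The positive part is proved for the definition given in Section~2.

\section{Discussion}

The first question of Hanzon and Peeters has a positive answer exactly for scalar systems, and the second exactly for scalar systems of degree one. For scalar models that are far apart, the Fisher distance can be replaced by the cepstral distance with relative error $O(\delta^{-2/3})$. No margin from the unit circle and no bound on the order are needed for this.

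The AR(1) example shows that $d$ and $\delta$ do not coincide. We do not know whether the term $\delta^{1/3}$ is necessary. It comes from the variance of independent starting times, and a more regular schedule might reduce it. For vector models we have described the bounded sets but have not obtained a formula for the distance comparable to Theorem~\ref{t:main}.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}

We use the following general position fact to avoid cancellations.

\begin{lemma}\label{l:gp}
Let $U\subset\R^N$ be open and carry a speed that is a continuous function of position and velocity. Let $Z$ be a semialgebraic set of codimension at least two. A path in $U$ with endpoints outside $Z$ can be replaced by a path in $U\setminus Z$ with the same endpoints and arbitrarily close length.
\end{lemma}

\begin{proof}
Replace $x(t)$, $0\le t\le1$, by $x(t)+y\sin\pi t$. The vectors $y$ for which the new path meets $Z$ form the image of $(0,1)\times Z$ under a locally Lipschitz map. This image has dimension at most $N-1$, so there are arbitrarily small $y$ outside it.
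\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:first}]
Take any path from $h_0$ to $h_1$ in $\cS_n^k$. By \eqref{dil} its dilation by $\rho$ has length tending to zero with $\rho$. By \eqref{one}, the dilation path from $h_i(z)$ to $h_i(\rho z)$ has length at most $2n\cdot\pi/2$. This proves the first claim.

The coefficient of $z$ in $H^{-1}\dot H$ is $\dot H_1$, so $d(H,G)\ge\|H_1-G_1\|_F$. For $m\ge2$ the systems $I_m+sE_{12}(z+z^n)$, $s\neq0$, have degree $n$ and polynomial inverses. They lie in $\cS_{m,n}$ and their first coefficients are unbounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:circle}]
We may assume $\kappa\ge1$. The inverse Levinson--Szeg\H o recursion \cite[Sections 1.5 and 1.7]{simon} gives
\[
c_0(z)=e(z)-\beta_0\,z\,e^{\#}(z),\qquad e^{\#}(z)=z^{\kappa-1}\overline{e(1/\bar z)} .
\]
Here $|\beta_0|<1$, and $e$ is a polynomial of degree at most $\kappa-1$, with $e(0)=1$, that does not vanish on the closed disc. Then $\Theta=ze^{\#}/e$ is a Blaschke product of degree $\kappa$ with $\Theta(0)=0$. Its powers are orthonormal in $\cH$.

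For $|\beta|\le1$ consider the polynomial $e(1-\beta\Theta)$. If $|\beta|<1$, it does not vanish on the closed disc. If $|\beta|=1$, it vanishes at the $\kappa$ points of the unit circle where $\Theta=\bar\beta$. Its logarithm is $\log e-\sum_j\beta^j\Theta^j/j$, which by orthonormality has the same speed as $L(\beta)$. Move $\beta$ radially from $\beta_0$ to the circle and apply \eqref{one}.
\end{proof}

To prove Proposition~\ref{p:transport} we need two estimates on the routes. Put $M(\lambda)=L(\lambda)+L(\bar\lambda)$, so that
\begin{equation}\label{chord}
v=\sum_l\{M(e^{iy_l})-M(e^{ix_l})\}.
\end{equation}

\begin{lemma}\label{l:routes}
In the notation of the algorithm:
\begin{enumerate}
\item[(i)] $\sum_l\eta_l\le D$, and the move with index $l$ has squared speed at most $8\pi^2\eta_l$;
\item[(ii)] for an absolute constant $K_3$ and all choices of $s_l,\tilde s_l\in[0,1]$,
\[
\Big\|\sum_l\{M(\zeta_l(s_l))-M(\zeta_l(\tilde s_l))\}\Big\|\le K_3D .
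\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_l$ be the interval between $x_l$ and $y_l$, and let
\[
\nu(\theta)=\#\{l:x_l<\theta\}-\#\{l:y_l<\theta\}.
\]
Both lists are increasing, so the two sets counted here are nested. Hence
\begin{equation}\label{overlap}
\sum_l\mathbf 1_{I_l}=|\nu|\quad\text{almost everywhere on }[0,\pi].
\end{equation}
Since $M(e^{i\theta})=-2\sum_j z^j\cos(j\theta)/j$, formula \eqref{chord} shows that the coefficient of $z^j$ in $v$ is $2\int_0^\pi\nu(\theta)\sin j\theta\,d\theta$. Parseval's identity for sine series gives
\begin{equation}\label{parseval}
D^2=2\pi\int_0^\pi\nu^2\,d\theta .
\end{equation}
By Cauchy--Schwarz, $\sum_l\eta_l=\int_0^\pi|\nu|\le D/\sqrt2$.

Routes with $\eta_l=0$ are constant and can be ignored. Along any other route,
\[
|\partial_s\zeta_l|\le\sqrt2\,\eta_l,\qquad 1-|\zeta_l|^2\ge\eta_l\,s(1-s),\qquad \frac{ds}{d\tau}=\pi\sqrt{s(1-s)} .
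\]
By \eqref{one}, the squared speed of $L(\zeta_l)$ is at most $2\pi^2\eta_l$. That of $M(\zeta_l)$ is at most four times as large. This proves (i).

For (ii), let $F=\sum F_jz^j$ be a unit vector in $\cH$. The function $\lambda\mapsto\langle L(\lambda),F\rangle$ is continuous on the closed disc. In the open disc it has derivative $-\phi$, where $\phi(\lambda)=\sum_{j\ge1}\bar F_j\lambda^{j-1}$ has norm at most one. Let $\phi^*(\theta)=\sup_{r<1}|\phi(re^{i\theta})|$. The Hardy--Littlewood maximal theorem \cite[Chapter 1]{duren} bounds the $L^2$ norm of $\phi^*$ by an absolute constant. Each route is a graph over its interval $I_l$, and $|d\zeta_l|\le\sqrt2\,|d\theta|$ on it. So the inner product of $F$ with the sum in (ii) has modulus at most
\[
\sqrt2\sum_l\int_{I_l}\{\phi^*(\theta)+\phi^*(-\theta)\}\,d\theta=\sqrt2\int_0^\pi|\nu(\theta)|\{\phi^*(\theta)+\phi^*(-\theta)\}\,d\theta ,
\]
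where we used \eqref{overlap}. Cauchy--Schwarz and \eqref{parseval} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:transport}]
If $D=0$, all routes are constant and the length is zero. Assume $D>0$. Let $\gamma_J(\tau)$ be the change in the logarithm of the transfer function made by job $J$ up to clock reading $\tau$. It is zero for $\tau\le-1$ and constant for $\tau\ge1$. The slides contribute nothing. Put $\Psi=\sum_J\gamma_J$. A completed move of any of the four kinds contributes its term of \eqref{chord}. Therefore $\Psi(1)=v$, and Lemma~\ref{l:routes} gives
\begin{equation}\label{jobs}
\sup_\tau\|\Psi(\tau)\|\le K_3D,\qquad \sum_J\int_{-1}^1\|\partial_\tau\gamma_J\|^2\,d\tau\le8\pi^2D .
\end{equation}

The logarithm of the path is $\log g_0+u(t)$, where $u(t)=\sum_J\gamma_J(\tau_J(t))$. We have $u=0$ near $t=0$ and $u=v$ near $t=1$. Except at finitely many times,
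\[
\dot u(t)=\sum_J\partial_\tau\gamma_J(\tau_J)\,\frac{1-\tau_J\,\dot\epsilon(t)}{\epsilon(t)},\qquad |\dot\epsilon|\le1 .
\]
Fix $t$. The summands are independent. Since $\epsilon(t)\le\bar t$, each $\tau_J(t)$ has the constant density $\epsilon(t)$ on $[-1,1]$. Integrating by parts, we obtain
\[
\E\,\dot u(t)=\int_{-1}^1\partial_\tau\Psi(\tau)\,(1-\tau\dot\epsilon)\,d\tau=v-\dot\epsilon\Big(v-\int_{-1}^1\Psi\,d\tau\Big).
\]
The variance of $\dot u(t)$ is at most the sum of the second moments of the summands. By \eqref{jobs} this sum is at most $32\pi^2D/\epsilon(t)$. Using the first bound in \eqref{jobs} for the mean, we conclude that
\begin{equation}\label{mse}
\E\|\dot u(t)-v\|^2\le K_4\Big\{D^2\dot\epsilon(t)^2+\frac{D}{\epsilon(t)}\Big\}.
\end{equation}

For every $x\in\cH$ with real coefficients,
\[
\|x\|-\frac{\langle x,v\rangle}{D}\le\min\Big\{2\|x-v\|,\ \frac{\|x-v\|^2}{2D}\Big\}.
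\]
The first bound follows from the triangle inequality, and the second from $2D\|x\|\le\|x\|^2+D^2$. Take $x=\dot u(t)$ and integrate over $t$. Since $\int_0^1\dot u\,dt=v$, the left side integrates to the length minus $D$.

Where $\bar t\le1/\Delta$ we have $\epsilon=\bar t$, and we use the first bound. By \eqref{mse} and Jensen's inequality, the expected contribution is at most
\[
4\sqrt{K_4}\int_0^{1/\Delta}\big(D+\sqrt{D/t}\,\big)\,dt\le12\sqrt{K_4}.
\]
The remaining range is nonempty only if $\Delta=D>2$. There $\epsilon=D^{-1/3}\bar t^{\,2/3}$ and $\dot\epsilon^2\le D^{-2/3}\bar t^{\,-2/3}$, and we use the second bound. The expected contribution is at most
\[
\frac{K_4}{D}\int_0^{1/2}2D^{4/3}t^{-2/3}\,dt\le6K_4D^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:paired}]
The denominator of a paired model is $c_0\bar c_0$, where $c_0$ contains one root from each pair and the bar conjugates coefficients. With $c_t$ from Proposition~\ref{p:circle}, the path $c_t\bar c_t$ is real and paired, and its logarithm has length at most $\pi$. Treat the numerator likewise. Each $g_i$ is thus joined, with length at most $2\pi$, to a paired model with all roots on the circle. The cepstral distance between the two new models is $D\le\delta+4\pi$. Join them by an outcome of the algorithm whose length is at most its expectation.

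The concatenated path has length at most $4\pi+D+K_1(1+D^{1/3})$ and roots in the closed disc. Dilate it by $\rho<1$. Its roots are now in the open disc, and by \eqref{dil} it is no longer than before. Finally join $g_i(z)$ to $g_i(\rho z)$ by dilation. These two end pieces have length tending to zero as $\rho\to1$.
\end{proof}

The next lemma reduces a component $\cS_n^k$ to paired models. Note that a factor without real roots is positive on the real axis, so it does not affect the Cauchy index.

\begin{lemma}\label{l:reduce}
Let $h_0,h_1\in\cS_n^k$ and $\eta>0$. There are a system $r$ of degree $|k|$ with only real roots, and systems $g_0,g_1$ of degree $n-|k|$ with no real roots, such that $g_ir\in\cS_n^k$ and $d(h_i,g_ir)\le\pi+\eta$ for $i=0,1$. A system of degree zero is the constant $1$.
\end{lemma}

\begin{proof}
Fix a system $r_0$ of degree $|k|$ and index $k$ with real interlacing poles and zeros. Let $h$ be either $h_i$. After a small perturbation its real roots are simple. Their number is even, so we can list the real poles and zeros together as $\xi_1<\cdots<\xi_{2s}$.

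Move each $\xi_{2j-1}$ towards $\xi_{2j}$. If both are poles or both are zeros, let them meet, and then perturb the double root into a nonreal pair. Otherwise stop when they are a small distance $\sigma$ apart. No pole meets a zero. The intervals $[\xi_{2j-1},\xi_{2j}]$ are disjoint, so by \eqref{one} the total length, apart from the perturbations, is at most
\[
\int_{-1}^1\frac{dx}{\sqrt{1-x^2}}=\pi .
\]
We arrive at a product $\hat g\hat r$. Here $\hat g$ has no real roots, while $\hat r$ has real roots in close pole--zero pairs. Let $c$ be the degree of $\hat r$. Its index is $k$, so $c-|k|$ is even and nonnegative. If $c=0$ we are done with this $h$.

Next keep $\hat g$ fixed and dilate $\hat r(z)$ to $\hat r(\rho z)$. The moving roots are real and never meet those of $\hat g$. As $\sigma\to0$, the length of this path tends to zero uniformly in $\rho\in(0,1]$. Fix $\sigma$ so that it is below $\eta/3$.

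By Brockett's theorem there is a path in $\cS_c^k$ from $\hat r$ to a system $\check g\,r_0$, where $\check g$ has degree $c-|k|$ and no real roots. Dilate this path by $\rho$. For small $\rho$ its length is below $\eta/3$, by \eqref{dil}. Its roots are then also closer to the origin than any root of $\hat g$, so its product with $\hat g$ stays in $\cS_n^k$. Use the same $\rho$ for $h_0$ and $h_1$. The lemma follows with $r(z)=r_0(\rho z)$ and $g_i(z)=\hat g(z)\check g(\rho z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound was noted in Section~2.

First let $\mathcal C=\cA_{p,q}$. Order the real poles of $h_i$, and move the first to the second, the third to the fourth, and so on. By \eqref{one} this costs at most $\pi$. If a pole is left over, move it to the origin at cost at most $\pi/2$. Do the same with the zeros. Thus $h_i$ is within distance $3\pi$ of a paired model $g_i$ of type $(\lfloor p/2\rfloor,\lfloor q/2\rfloor)$, viewed in $\cA_{p,q}$ by adding roots at the origin. Since $\delta(g_0,g_1)\le\delta+6\pi$, Proposition~\ref{p:paired} gives the result.

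Now let $\mathcal C=\cS_n^k$, and put $2\kappa=n-|k|$. Take $g_0,g_1,r$ from Lemma~\ref{l:reduce} with $\eta=1$. Then
\[
\delta(g_0,g_1)=\delta(g_0r,g_1r)\le\delta+2\pi+2 .
\]
If $\kappa=0$, then $g_0=g_1=1$ and $d(h_0,h_1)\le2\pi+2$. Otherwise let $(a_t,b_t)$, $0\le t\le1$, be the path of paired models given by Proposition~\ref{p:paired}. The polynomials $x^{2\kappa}a_t(1/x)$ and $x^{2\kappa}b_t(1/x)$ are nonnegative on $\R$, and they are positive for $t=0,1$. Add $\sigma z^{2\kappa}\sin\pi t$ to both $a_t$ and $b_t$, with $\sigma>0$ small. This changes the length arbitrarily little and puts the path in the open set $U\subset\cA_{2\kappa,2\kappa}$ of models without real roots.

A model in $U$ with a pole equal to a zero has a common real quadratic factor. Such models form a semialgebraic set of dimension at most $2+2(2\kappa-2)=4\kappa-2$. By Lemma~\ref{l:gp} we may assume that the path $g_t$ avoids them. As $r$ has only real roots, $g_tr$ is a path in $\cS_{1,n}$, hence in $\cS_n^k$. It has the same length as $g_t$. Adding the two end pieces from Lemma~\ref{l:reduce} proves the theorem.
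\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:diam}]
By the maximum principle in each variable, $\|L(\lambda)-L(\mu)\|$ is largest when $|\lambda|=|\mu|=1$. If the arguments then differ by $\theta\in[0,2\pi]$, its square is
\[
\sum_{j\ge1}\frac{2-2\cos j\theta}{j^2}=\pi\theta-\frac{\theta^2}2\le\frac{\pi^2}2 ,
\]
with equality at $\theta=\pi$. Matching poles with poles and zeros with zeros, we get $\delta\le\pi(p+q)/\sqrt2$ on $\cA_{p,q}$. This value is approached when the two models tend to $(1-z)^q/(1+z)^p$ and $(1+z)^q/(1-z)^p$. Theorem~\ref{t:main} gives the first claim.

On $\cS_n^k$, apply the same bound to the systems $g_0,g_1$ of Lemma~\ref{l:reduce}. It yields $\delta(h_0,h_1)\le\sqrt2\,\pi(n-|k|)+2\pi+2$, and Theorem~\ref{t:main} gives the upper estimate. For the lower estimate, let $g$ have degree $n-|k|$ and nonreal roots, with its zeros tending to $1$ and its poles tending to $-1$. With $r_0$ as in the proof of Lemma~\ref{l:reduce}, both $gr_0$ and $g^{-1}r_0$ lie in $\cS_n^k$. Their cepstral distance $2\|\log g\|$ tends to $\sqrt2\,\pi(n-|k|)$.
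\end{proof}

For a matrix power series $H$ let $\cN(H)=\sum_{j=0}^n\|H_j\|_{\rm op}$.

\begin{lemma}\label{l:growth}
Along a path of length $\ell$, each of $\cN(H)$ and $\cN(H^{-1})$ changes by a factor of at most $e^{\sqrt n\,\ell}$.
\end{lemma}

\begin{proof}
The seminorm $\cN$ is submultiplicative. The series $Y=H^{-1}\dot H$ has no constant term, so $\cN(Y)\le\sqrt n\,\|Y\|$. Apply Gronwall's inequality to $\dot H=HY$ and to $\frac{d}{dt}H^{-1}=-YH^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:feedback}]
Write $A_F=A+BF$. The triple $(A_F,B,C+F)$ has the same matrix $A^\times$ for every $F$. Its transfer function satisfies $(I-zA^\times)^{-1}BH=(I-zA_F)^{-1}B$, as one sees by multiplying by $I-zA^\times=I-zA_F+zB(C+F)$. Differentiating \eqref{inv} therefore gives
\begin{equation}\label{fb}
H^{-1}\dot H=z\dot F(I-zA_F)^{-1}B .
\end{equation}

Consider the open set of real $F$ for which $A_F$ has distinct eigenvalues $\lambda_j(F)$. Let $w_j^*$ and $\xi_j$ be corresponding left and right eigenvectors. The pair $(A_F,B)$ is controllable, so $B'w_j\ne0$. Define $F_t$ by
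\begin{equation}\label{ode}
\dot F=-\sum_{j=1}^n\lambda_j(F)\,\frac{B'w_jw_j^*}{|B'w_j|^2},\qquad F_0=0 .
\end{equation}
The right side is smooth and does not depend on the scaling of the $w_j$. It is real because nonreal terms occur in conjugate pairs. Since $w_j^*\xi_i=0$ for $j\ne i$,
\[
\dot\lambda_i=\frac{w_i^*B\dot F\xi_i}{w_i^*\xi_i}=-\lambda_i .
\]
So the poles at time $t$ are $\lambda_j(t)=e^{-t}\lambda_j$. With the unit vectors $u_j=B'w_j/|B'w_j|$, formula \eqref{fb} becomes
\[
H^{-1}\dot H=-\sum_j\frac{\lambda_j(t)z}{1-\lambda_j(t)z}\,u_ju_j^* .
\]
The speed is thus at most $\sum_j|\lambda_j(t)|(1-|\lambda_j(t)|^2)^{-1/2}$. The integral of this bound over $t\ge0$ is $\sum_j\arcsin|\lambda_j|$.

It remains to see that the solution exists for all $t$. By Lemma~\ref{l:growth} and \eqref{inv}, the matrices $(C+F_t)(A^\times)^jB$, $0\le j<n$, stay bounded. The fixed pair $(A^\times,B)$ is controllable, so $F_t$ stays bounded. On a finite time interval the eigenvalues $e^{-t}\lambda_j$ also stay separated. The solution therefore remains in a compact subset of the domain of \eqref{ode}, and it can be continued.
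\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vector}]
An uncontrollable pair has a left eigenvector $w^*$ with $w^*B=0$. This is a condition of codimension $m$ for a real eigenvalue and $2m$ for a nonreal one. The same holds for unobservable pairs. Hence the nonminimal triples have codimension at least two. By Lemma~\ref{l:gp}, it suffices to construct paths in $\cR_{m,n}$ with minimal endpoints.

(a) Perturb a minimal realization of $H$ so that its poles are distinct. Follow the path of Proposition~\ref{p:feedback} until they have modulus less than $\rho$. Now consider the map $H\mapsto(H^{-1})'$, which is given on triples by
\[
(A,B,C)\mapsto\big((A^\times)',\,C',\,-B'\big).
\]
It exchanges poles and zeros. It replaces $H^{-1}\dot H$ by its negative transpose, so it preserves lengths. After another small perturbation, Proposition~\ref{p:feedback} applies to the image triple. This brings the zeros to modulus less than $\rho$ without moving the poles. A last perturbation makes the endpoint minimal. The sum of $\arcsin|\lambda|$ over the $2n$ roots of $H$ is strictly less than $\pi n$, which leaves room for all the perturbations.

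(b) Necessity follows from Lemma~\ref{l:growth}. Conversely, suppose that $\cN(H)\le R$. In the rest of the proof, ``bounded'' means bounded in terms of $m$, $n$ and $R$. Take $G$ from (a) with $\rho=1/2$, and let $(A,B,C)$ be a minimal realization of $G$. By Lemma~\ref{l:growth}, $\cN(G)$ is bounded.

The function $\det(I-zA)\,G(z)$ is a polynomial of degree at most $n$. Its coefficients involve only $G_0,\ldots,G_n$ and those of $\det(I-zA)$, so they are bounded. Since $|\det(I-zA)|\ge4^{-n}$ for $|z|\le3/2$, the function $G$ is bounded on that disc. The first $n$ coefficients of $G^{-1}$ are polynomials in those of $G$, so the same argument applies to $G^{-1}$. By Cauchy's estimate, $dG/dz$ is bounded on the closed unit disc.

It follows that the path $G(sz)$, $0\le s\le1$, has bounded length. It is realized in $\cR_{m,n}$ by $(sA,B,sC)$ and ends at $(0,B,0)$. Any two triples of this last form are joined by a segment of length zero. Hence any two systems with $\cN(H)\le R$ are a bounded distance apart. As $R$ is arbitrary, this also shows that $\cS_{m,n}$ is connected.
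\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:atlas}]
\emph{(a) implies (b).} In each of the finitely many charts, the volume density is bounded and the image is bounded.

\emph{(b) implies (a).} This is a standard covering argument. Let $N=2mn$. Call a metric ball $\mathbb B(y,s)$ regular if the exponential map at $y$ takes the Euclidean ball of radius $s$ diffeomorphically onto it, with all singular values of its differential in $[1/2,2]$. Let $\varrho(x)$ be the supremum of those $r\le1$ such that $\mathbb B(y,s)$ is regular whenever $d(x,y)+s\le r$. The function $\varrho$ is positive and $1$-Lipschitz.

Choose a maximal family of disjoint balls $\mathbb B(x_i,r_i)$ with $r_i=\varrho(x_i)/100$. By maximality, the balls $\mathbb B(x_i,3r_i)$ cover the component. If two of these larger balls, with indices $i$ and $j$, intersect, then $r_j\ge0.9\,r_i$ and $\mathbb B(x_j,r_j)\subset\mathbb B(x_i,8r_i)$. Comparing volumes, we see that each larger ball meets at most a number of others that depends only on $N$. So they can be split into finitely many families, each consisting of disjoint balls.

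Finite volume gives $\sum_ir_i^N<\infty$. The Euclidean balls of radii $3r_i$ can then be placed disjointly in a bounded subset of $\R^N$. Indeed, enclose them in cubes whose sides are the least possible powers of two, and fill unit cubes with these in decreasing order of size. Normal coordinates followed by these translations turn each family into one chart, and the resulting atlas is admissible.

\emph{(c) implies (b).} If $m=1$ and $|k|=n$, the function $h(1/x)$ has $n$ simple real poles with residues of one sign. Its zeros are then real and simple as well. Use the $2n$ ordered roots as coordinates. By \eqref{one}, the diagonal entry of the information matrix for a root $x$ is $(1-x^2)^{-1}$. Hadamard's inequality bounds the volume by $\pi^{2n}$.

\emph{(b) implies (c).} Suppose that (c) fails. We choose a system $H^0$ of degree $n$ that has a simple pole $\lambda$ on the unit circle, while all its roots other than $\lambda$ and $\bar\lambda$ are in the open disc.
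\begin{itemize}
\item If $m\ge2$, take $H^0=\operatorname{diag}(h,1,\ldots,1)$, where the scalar system $h$ has $\lambda=1$.
\item If $m=1$ and $|k|\le n-2$, take $H^0=r(z)(1+z^2/4)/(1+z^2)$, where $r$ has degree $n-2$, index $k$, and no root at $\pm i/2$. Here $\lambda=i$.
\end{itemize}

Consider the manifold of systems of degree $n$ with zeros in the open disc and unrestricted poles. On it, $\mathfrak g_0=\|\frac d{dt}H^{-1}\|^2$ is a smooth Riemannian metric. Take a small relatively compact neighbourhood of $H^0$ in this manifold. On it choose smoothly a minimal realization, the pole $\lambda$, and a left eigenvector $w^*$ of $A$ for $\lambda$, real when $\lambda$ is real. The part $V$ of the neighbourhood where $|\lambda|<1$ lies in the given component. Let $\mathfrak g$ be the Fisher metric, and let $c$ denote positive constants that are uniform on $V$.

Since $\frac d{dt}H^{-1}=-(H^{-1}\dot H)H^{-1}$ and $H^{-1}$ is uniformly bounded on the circle, we have $\mathfrak g\ge c\,\mathfrak g_0$ on $V$. Now consider the feedback directions in \eqref{fb}. In the first case take $\dot F=yw'$ with $y\in\R^m$. In the second take $\dot F=2\operatorname{Re}(yw^*)$ with $y\in\mathbb C$. By \eqref{inv}, $\mathfrak g_0\le|y|^2/c$ in these directions. By \eqref{fb}, the value of $\mathfrak g$ in the two cases is
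\[
\frac{|y|^2|B'w|^2}{1-\lambda^2}\qquad\text{and}\qquad\frac{2|yw^*B|^2}{1-|\lambda|^2}+2\operatorname{Re}\frac{(yw^*B)^2}{1-\lambda^2}.
\]
In the second case $1-\lambda^2$ is close to $2$, so the first term dominates. In both cases, then, $\mathfrak g\ge c\,(1-|\lambda|)^{-1}\mathfrak g_0$ on a subspace of real dimension at least two. By the min--max principle, the Fisher volume element is at least $c\,(1-|\lambda|)^{-1}$ times that of $\mathfrak g_0$.

In the same directions $\dot\lambda=w^*By$, so the differential of $|\lambda|$ does not vanish at $H^0$. Thus $1-|\lambda|$ can be used as a local coordinate, and the volume of $V$ is infinite.

For the last assertion of the theorem, note that all components of $\cS_{1,n}$ have $|k|=n$ exactly when $n=1$.
\end{proof}

\end{document}
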